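\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}

\title{Small shadows of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

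\begin{abstract}
We compute the logarithmic asymptotics of the probability that a $k$-dimensional Gaussian shadow of an arbitrary convex body in $\R^n$ has atypically small mean width. The speed is $nk$, and the rate is the least relative entropy of a centered Gaussian measure under which the small value becomes typical. For deviations by a constant factor it suffices that $k/\log^7n\to\infty$, whereas the formula fails for $k\sim\log n$. Below the Dvoretzky dimension the same rate governs the event that the shadow lies in a small Euclidean ball. For bodies in minimal mean width position the rate does not depend on the body. We also treat random orthogonal projections and, under an assumption on the inradius, their volume. These results come from a dimension-free Gaussian variational formula for integrals over $n\times k$ matrices, which rests on a bound for the fourth Hermite coefficient of a convex function.
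\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^n$ be a convex body, that is, a nonempty compact convex set, with support function $h_K(u)=\max_{x\in K}\langle x,u\rangle$. We call $w(K)=\int_{\Sp^{n-1}}h_K\,\dd\sigma$ its mean width, where $\sigma$ denotes the uniform probability measure on the unit sphere of the ambient space. The image of $K$ under a random linear map into $\R^k$ is a random \emph{shadow} of $K$. If $K\subset R\B_2^n$ and $k$ is small compared with the Dvoretzky dimension $nw(K)^2/R^2$, then by the Dvoretzky--Milman theorem \cite[Ch.~7]{AS17} the typical shadow is nearly a Euclidean ball of radius $w(K)$. That theorem asks nothing of the structure of $K$. Our aim is a law of the same generality for shadows that are smaller than they should be.

Exact exponential rates for shadows have been obtained for special bodies. Following work on projections of random vectors that began with \cite{GKR17}, Kabluchko and Sonnleitner \cite{KS24} proved a large deviation principle for the shape of the shadows of the $\ell_p$-ball $\B_p^n$, for $p>2$ and fixed $k$. They used it to find the probability that the shadow fits into a small ball. Volumes of such shadows are studied in \cite{PTT24} and the range $1<p<2$ in \cite{GPT26}. These arguments exploit that a power of $h_K$ is a sum over coordinates. In \cite{KS24} this reduces the problem to the empirical measure of the rows of a random matrix, treated in \cite{KR23}.

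For a general body there is no such reduction, and the results known to us are estimates. Concentration of measure bounds the probability that the mean width of a projection deviates by $t$ by $C\exp(-cnkt^2/R^2)$, see \cite[Sec.~6]{PV17}. For $k=1$, lower deviations were related to Dvoretzky's theorem in \cite{KV07}, and Mourtada \cite{Mou26} recently characterized them up to universal constants. For the volume radius $\vrad(K)=(\vol K/\vol\B_2^n)^{1/n}$, the inequality of E.~Milman and Yehudayoff \cite{MY23}, preceded by \cite{PP13}, shows that a random $k$-dimensional projection has volume radius at most $t\vrad(K)$ with probability at most $t^{nk}$. This bound sees $K$ only through its volume.

We now fix the setting. Throughout, $G$ is a standard Gaussian vector in $\R^n$ and $\kappa_n=\E|G|$, so that $\kappa_n/\sqrt n\to1$. The $n\times k$ matrix $G_{n,k}$ has independent standard Gaussian entries, and $\Pi_{n,k}$ is uniformly distributed on the set $\mathbb{V}_{n,k}$ of $n\times k$ matrices with orthonormal columns. The Gaussian shadow and the orthogonal shadow of $K$ are
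\[
Y_{n,k}=\kappa_n^{-1}G_{n,k}^{\top}K\qquad\text{and}\qquad Z_{n,k}=\Pi_{n,k}^{\top}K.
\]
Both have expected mean width $w(K)$. For a positive definite $n\times n$ matrix $T$, written $T\succ0$, put
\[
D(T)=\frac12\Big(\frac{\tr T^2}{n}-1\Big)-\frac1n\log\det T.
\]
Thus $nD(T)$ is the relative entropy of $TG$ with respect to $G$. Our rate functions are, for $r>0$,
\begin{align*}
I_K(r)&=\min\{D(T)\colon T\succ0,\ w(TK)\le r\},\\
J_K(r)&=\min\{-\tfrac1n\log\det T\colon T\succ0,\ w(TK)\le r,\ \tr T^2\le n\}.
\end{align*}
Both are convex programs with a unique minimizer. In asymptotic statements $n\to\infty$, and $K$, $k$, $r$, $R$ may depend on $n$ in any way subject to
\begin{equation}\label{eq:A}
K\subset R\B_2^n,\qquad 0<r\le R,\qquad \log^7(2R/r)=o(k).
\end{equation}
In particular $k\to\infty$. The main result is the following.

\begin{thm}\label{thm:gauss}
Assume \eqref{eq:A}.
\begin{enumerate}[\rm(i)]
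\item We have
\[
\frac1{nk}\log\IP[w(Y_{n,k})\le r]=-I_K(r)+o(1).
\]
\item If moreover $k=o(nr^2/R^2)$, then
\[
\frac1{nk}\log\IP[Y_{n,k}\subset r\B_2^k]=-I_K(r)+o(1).
\]
\item Let $T$ be the minimizer for $I_K(r)$, and let $A$ have the law of $G_{n,k}$ conditioned on $w(Y_{n,k})\le r$. Then $A$ can be coupled with a copy $G'_{n,k}$ of $G_{n,k}$ so that $\E\|A-TG'_{n,k}\|_2^2=o(nk)$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\end{enumerate}
\end{thm}

So the cheapest way for $K$ to cast a small shadow is to imitate a typical shadow of a linear image $TK$. For $r$ comparable to $w(K)$, the additional condition in (ii) is exactly the range of the Dvoretzky--Milman theorem.

Recall that $K$ is in \emph{minimal mean width position} if $w(TK)\ge w(K)$ whenever $\det T=1$. Every body with nonempty interior has a linear image in this position, see \cite{GM00}. There the rate is universal.

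\begin{cor}\label{cor:universal}
Let $K\subset\R^n$ have nonempty interior and be in minimal mean width position, and let $k/\log^7n\to\infty$. Then, for every $\beta\in(0,1)$,
\[
\lim_{n\to\infty}\frac1{nk}\log\IP[w(Y_{n,k})\le\beta w(K)]=\log\beta+\frac{1-\beta^2}{2}.
\]
\end{cor}

This is the value for the Euclidean ball. It holds even for the cross-polytope, for which concentration of measure yields only the speed $k\log n$.

\begin{rem}\label{rem:range}
The circumradius of any convex body is at most $C\sqrt n\,w(K)$. So, after a translation, \eqref{eq:A} holds for $r=\beta w(K)$ and all bodies once $k/\log^7n\to\infty$. If the Dvoretzky dimension is proportional to $n$, then $k\to\infty$ suffices.

We do not claim that the exponent $7$ is optimal, but a logarithmic restriction is needed. Let $K=\B_1^n$ and $k=\lfloor\log n\rfloor$, so that $\kappa_nw(K)\sim\sqrt{2\log n}$. With probability at least $2^{-n}=e^{-o(nk)}$ all rows of $G_{n,k}$ have length at most $\sqrt k$, and then $w(Y_{n,k})\le(2^{-1/2}+o(1))w(K)$. Hence the conclusion of Corollary~\ref{cor:universal} fails for $\beta=3/4$.
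\end{rem}

For orthogonal shadows the constraint $\|\Pi_{n,k}\|_2^2=k$ replaces the Gaussian weight, and $J_K$ replaces $I_K$. The function $J_K$ is convex and nonincreasing. Scaling $T$ gives $J_K(tr)\le J_K(r)+\log(1/t)$ for $t\le1$, so its left derivative satisfies $r|J_K'(r-)|\le1$.

\begin{thm}\label{thm:haar}
Assume \eqref{eq:A} and $k=o(n)$. Then
\begin{equation}\label{eq:haar-upper}
\frac1{nk}\log\IP[w(Z_{n,k})\le r]\le-J_K(r)+o(1).
\end{equation}
Suppose in addition that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $r|J_K'(r-)|\le1-\eps_0$ for a fixed $\eps_0>0$;
\item there is $U\in\mathbb{V}_{n,k}$ with $U^{\top}K\subset o(r)\B_2^k$.
\end{enumerate}
Then, for every fixed $\eps>0$,
\begin{equation}\label{eq:haar-lower}
\frac1{nk}\log\IP[w(Z_{n,k})\le(1+\eps)r]\ge-J_K(r)-o(1).
\end{equation}
If also $k=o(nr^2/R^2)$, then \eqref{eq:haar-lower} holds for the event $Z_{n,k}\subset(1+\eps)r\B_2^k$.
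\end{thm}

\begin{rem}
If $0$ is an interior point of $K$ and $E$ is the range of $\Pi_{n,k}$, then $Z_{n,k}\subset r\B_2^k$ means that $K^\circ\cap E$ contains the ball of radius $1/r$ in $E$. So Theorem~\ref{thm:haar} is equally a statement about large sections.

Some condition such as (a) or (b) is necessary, since the Euclidean ball has no small orthogonal shadows. The body $K=n^{1/p-1/2}\B_p^n$, $2<p\le\infty$, satisfies (b) with coordinate vectors. By uniqueness the minimizer commutes with the symmetries of $K$, so it is a multiple of the identity. If $m_q=(\E|G_1|^q)^{1/q}=\lim w(K)$ with $\frac1p+\frac1q=1$, we get
\[
\frac1{nk}\log\IP[Z_{n,k}\subset\beta\B_2^k]\to\log(\beta/m_q),\qquad 0<\beta<m_q,
\]
whenever $k\to\infty$ and $k=o(n)$. This agrees with the large $k$ behavior of the fixed $k$ rate in \cite{KS24}.
\end{rem}

A shadow of small volume need not have small mean width. Nevertheless, small volume is no cheaper to achieve.

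\begin{thm}\label{thm:volume}
Assume \eqref{eq:A}, $r_0\B_2^n\subset K$ and $k\log n=o(nr_0^2/R^2)$. Then
\[
\frac1{nk}\log\IP[\vrad(Z_{n,k})\le r]\le-J_K(r)+o(1).
\]
\end{thm}

By the Urysohn--Alexandrov inequalities, every normalized intrinsic volume of $Z_{n,k}$ lies between $\vrad(Z_{n,k})$ and $w(Z_{n,k})$. Under (a) or (b) they therefore all have the rate $J_K$. For a body without a lower bound on the inradius, the theorem can be applied to $K+\eps r\B_2^n$. We do not treat upper deviations, nor the exact orthogonal rate when both (a) and (b) fail.

All upper bounds are derived from the next inequality, which is not asymptotic. Here and below $C$ denotes a universal constant.

\begin{thm}\label{thm:var}
Let $\alpha>0$ and $\Lambda\ge1$, and let $\phi\colon\R^n\to\R$ be such that $\phi-\frac\alpha2|\cdot|^2$ and $\frac{\alpha\Lambda}2|\cdot|^2-\phi$ are convex. Put
\[
\mathcal F(\phi)=\min_{T\succ0}\{\E\phi(TG)-\log\det T\}-\frac n2\log(2\pi e).
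\]
Then, for all $n,k\ge1$,
\begin{align*}
0&\le k\mathcal F(\phi)+\log\int_{\R^{n\times k}}\exp\Big(-k\int_{\Sp^{k-1}}\phi(Au)\,\dd\sigma(u)\Big)\dd A\\
&\le Cn\log^6(e\Lambda)\log(ek).
\end{align*}
\end{thm}

The first inequality is the Gibbs variational principle with Gaussian trial measures. The second says that such measures are optimal up to an error which is far below the natural order $nk$ and depends only logarithmically on $\Lambda$. This weak dependence is what allows arbitrary bodies. To prove it we replace the columns of $A$ by Gaussian ones, one at a time as in Lindeberg's method, and optimize the covariance anew at each step. With $m$ columns left, the loss is of order $n/m$ up to logarithms. The trivial order would be $n$.

Section~\ref{sec:hess} contains the estimate on Hessians behind this gain, and Section~\ref{sec:var} the proof of Theorem~\ref{thm:var}. In Section~\ref{sec:dual} we deduce Theorems~\ref{thm:gauss} and~\ref{thm:haar} and Corollary~\ref{cor:universal} by convex duality. Theorem~\ref{thm:volume} is proved in Section~\ref{sec:vol}.

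\section{Hessians of convex functions}\label{sec:hess}

We write $\|\cdot\|_p$ for the Schatten norms, $\|\cdot\|_\op$ for the operator norm and $\langle X,Y\rangle=\tr(X^\top Y)$. For $t\in[-1,1]$, the Mehler operator
\[
\cO_tf(x)=\E f(tx+\sqrt{1-t^2}\,G)
\]
multiplies the Hermite component of degree $j$ of $f$ by $t^j$.

In this section $\psi\colon\R^n\to\R$ is smooth and its Hessian $H=\nabla^2\psi$ satisfies
\begin{equation}\label{eq:H}
\Lambda^{-1}\Id\preceq H(x)\preceq\Lambda\,\Id\quad\text{for all }x,\qquad \E H(G)=\Id.
\end{equation}
Let $H=\sum_{j\ge0}H_j$ be its Hermite expansion, so that $H_0=\Id$, and put $L=\log(e\Lambda)$. In expectations, functions are evaluated at $G$ unless stated otherwise.

\begin{prop}\label{pro:logdet}
For $0<\rho\le1$, the function $W=\frac12(\cO_\rho H+\cO_{-\rho}H)$ satisfies
\[
\E\log\det W\ge-CnL^6\rho^4.
\]
\end{prop}

An error $\rho^2$ in place of $\rho^4$ would be useless to us. To reach $\rho^4$ we need a Hilbert--Schmidt bound for $H_2$, and for this it is essential that $H$ is a Hessian. We begin with a bound in trace norm, which uses only positivity. The interpolation argument follows the idea of Pisier's estimate of the $K$-convexity constant \cite[Ch.~2]{Pis89}.

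\begin{lem}\label{lem:trace}
If $P$ is an orthogonal projection of rank $d\ge1$, then
\[
\E\|PH_j\|_1\le e(2L)^j\sqrt{dn}\qquad\text{for all }j\ge0.
\]
\end{lem}

\begin{proof}
Let $\Delta$ be a measurable matrix-valued function with $\|\Delta\|_\op\le1$, and set
\[
f(z)=(dn)^{-1/2}\sum_{j\ge0}z^j\,\E\langle PH_j,\Delta\rangle,\qquad |z|<1.
\]
By orthogonality of Hermite components and Cauchy--Schwarz,
\[
|f(z)|\le(dn)^{-1/2}\big(\E\|PH\|_2^2\;\E\|P\Delta\|_2^2\big)^{1/2}\le\Lambda.
\]
Since $H\succeq0$, we have $\|PH\|_1\le(\tr PH)^{1/2}(\tr H)^{1/2}$, so $\E\|PH\|_1\le\sqrt{dn}$. For real $t$ the operator $\cO_t$ is an average preserving the Gaussian measure, whence $|f(t)|\le1$ on $(-1,1)$.

In the upper half disc, the harmonic measure of the semicircle at $z$ is $\frac2\pi\arg\frac{1+z}{1-z}\le\frac4\pi|z|$. The two constants theorem, applied in both half discs, gives $|f(z)|\le\Lambda^{4|z|/\pi}\le e$ for $|z|\le1/(2L)$. Now use Cauchy's estimates and take the supremum over $\Delta$.
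\end{proof}

Next we need some notation for tensors $\theta=(\theta_{abcd})\in(\R^n)^{\otimes4}$. We write $|\theta|$ for the Euclidean norm. A splitting of the four slots into two groups turns $\theta$ into a matrix, called a flattening. For example, the flattening $13|24$ has rows $(a,c)$ and columns $(b,d)$, and its operator norm is denoted by $\|\theta\|_{13|24}$. For $x,y\in\R^n$, let $\theta(x,y)$ be the matrix with entries $\sum_{c,d}\theta_{abcd}x_cy_d$. Finally, $G'$ is an independent copy of $G$.

\begin{lem}\label{lem:tensor}
Let $\tau\in(\R^n)^{\otimes4}$ be symmetric in its last three slots. Suppose that the four flattenings having a single slot on one side have operator norm at most $\eta>0$. Then
\[
|\tau|^2\le400\,\eta\;\E\|\tau(G,G')\|_1.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\theta$ be a tensor whose four flattenings separating slot $1$ from slot $2$, namely $1|234$, $134|2$, $13|24$ and $14|23$, have norm at most $N$. We claim that
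\begin{equation}\label{eq:khin}
\langle\tau,\theta\rangle\le40N\,\E\|\tau(G,G')\|_1+\tfrac1{10}|\tau||\theta|.
\end{equation}
This is a form of the noncommutative Khintchine inequality for a chaos of order two \cite{LP91,HP93}, and we include the short proof. For matrices $B_l$ and independent standard Gaussian variables $g_l$, Wick's formula and $\tr(X^2)\le\|X\|_2^2$ give
\[
\E\Big\|\sum_lg_lB_l\Big\|_4^4\le2\Big\|\sum_lB_lB_l^\top\Big\|_2^2+2\Big\|\sum_lB_l^\top B_l\Big\|_2^2.
\]
The two squared norms on the right are the fourth powers of the Schatten $4$-norms of the block row and the block column formed by the $B_l$. Apply this twice to $F=\theta(G,G')$. We obtain four times the sum of $\|\cdot\|_4^4$ over the four flattenings above, so $\E\|F\|_4^4\le16N^2|\theta|^2$.

Split $F=F'+F''$, where $F''$ collects the singular values exceeding $40N$. Then $\|F'\|_\op\le40N$ and
\[
\E\|F''\|_2^2\le(40N)^{-2}\,\E\|F\|_4^4\le|\theta|^2/100.
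\]
Since $\langle\tau,\theta\rangle=\E\langle\tau(G,G'),F\rangle$ and $\E\|\tau(G,G')\|_2^2=|\tau|^2$, this proves \eqref{eq:khin}. By the symmetry of $\tau$, inequality \eqref{eq:khin} also holds if slot $2$ is replaced by slot $3$ or by slot $4$ in the hypothesis on $\theta$.

\emph{Step 2.} Write the singular value decomposition of the flattening $13|24$ as
\[
\tau_{abcd}=\sum_is_i(U_i)_{ac}(V_i)_{bd},
\]
with orthonormal families of matrices $(U_i)$ and $(V_i)$. The Gram matrices of the four single-slot flattenings are
\[
\sum_is_i^2U_iU_i^\top,\quad\sum_is_i^2V_iV_i^\top,\quad\sum_is_i^2U_i^\top U_i,\quad\sum_is_i^2V_i^\top V_i,
\]
and each is at most $\eta^2\Id$. Let $\theta_3$ be the part of $\tau$ formed by the terms with $s_i>\eta$. Its single-slot flattenings again have norm at most $\eta$. Moreover, with all sums taken over $s_i>\eta$, so that $s_i\le s_i^2/\eta$,
\[
\|\theta_3\|_{12|34}=\Big\|\sum s_iU_i\otimes V_i\Big\|_\op\le\Big\|\sum s_iU_iU_i^\top\Big\|_\op^{1/2}\Big\|\sum s_iV_i^\top V_i\Big\|_\op^{1/2}\le\eta.
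\]
Replacing $V_i$ by $V_i^\top$ gives $\|\theta_3\|_{14|23}\le\eta$. Thus all flattenings of $\theta_3$ other than $13|24$ have norm at most $\eta$, and $\|\tau-\theta_3\|_{13|24}\le\eta$.

Define $\theta_4$ in the same way from the flattening $14|23$, and put $\theta_2=\tau-\theta_3-\theta_4$. Then $\|\theta_2\|_{13|24}\le2\eta$ and $\|\theta_2\|_{14|23}\le2\eta$, and the single-slot flattenings of $\theta_2$ have norm at most $3\eta$. So, for $j=2,3,4$, the flattenings of $\theta_j$ separating slot $1$ from slot $j$ are bounded by $3\eta$, $\eta$ and $\eta$, respectively. Also $|\theta_3|,|\theta_4|\le|\tau|$ and $|\theta_2|\le3|\tau|$. Adding the three instances of \eqref{eq:khin} yields
\[
|\tau|^2\le200\,\eta\,\E\|\tau(G,G')\|_1+\tfrac12|\tau|^2.\qedhere
\]
\end{proof}

The next lemma bounds the fourth Hermite coefficient of $\psi$ in terms of its second one. It may be compared with Talagrand's inequality for the second Fourier level of an increasing set \cite{Tal96}.

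\begin{lem}\label{lem:HS}
We have $\E\|H_2\|_2^2\le CnL^5$.
\end{lem}

\begin{proof}
Let $Q_{abcd}=\E[H_{ab}(G)(G_cG_d-\delta_{cd})]$. Integrating by parts, $Q_{abcd}$ is the expectation of $\psi$ against the Hermite polynomial with indices $a,b,c,d$. Hence $Q$ is symmetric in all four slots. We have $H_2(x)=\frac12(Q(x,x)-\E Q(G,G))$. Therefore $\E\|H_2\|_2^2=\frac12|Q|^2$ and
\begin{equation}\label{eq:decouple}
Q(G,G')=H_2\Big(\frac{G+G'}{\sqrt2}\Big)-H_2\Big(\frac{G-G'}{\sqrt2}\Big).
\end{equation}
The Gram matrix $S_{aa'}=\sum_{b,c,d}Q_{abcd}Q_{a'bcd}$ has trace $|Q|^2$, and
\[
S=2\,\E H_2^2\preceq2\,\E H^2\preceq2\Lambda\,\Id.
\]

Let $P_0$ be the spectral projection of $S$ for $[0,1]$, and for $s\ge1$ let $P_s$ be the one for $(2^{s-1},2^s]$. Put $d_s=\operatorname{rank}P_s$ and $P_{\le s}=P_0+\dots+P_s$. At most $CL$ of the $d_s$ are nonzero, and $\sum_{s\ge1}2^sd_s\le2|Q|^2$. Let $\tau_s$ arise from $Q$ by applying $P_s$ in the first slot and $P_{\le s}$ in the other three. Work in an eigenbasis of $S$ and sort the entries of $Q$ by the highest spectral class among their four indices. This gives
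\[
|Q|^2\le\tr(P_0S)+4\sum_{s\ge1}|\tau_s|^2\le n+4\sum_{s\ge1}|\tau_s|^2.
\]

Each $\tau_s$ satisfies the hypothesis of Lemma~\ref{lem:tensor} with $\eta=2^{s/2}$. By Jensen's inequality, \eqref{eq:decouple} and Lemma~\ref{lem:trace},
\[
\E\|\tau_s(G,G')\|_1\le\E\|P_sQ(G,G')\|_1\le2\,\E\|P_sH_2\|_1\le CL^2\sqrt{d_sn}.
\]
Hence, by Cauchy--Schwarz,
\[
|Q|^2\le n+CL^2\sqrt n\sum_{s\ge1}\sqrt{2^sd_s}\le n+CL^{5/2}\sqrt n\,|Q|,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:logdet}]
We have $W\succeq\Lambda^{-1}\Id$, so $\log\det W\ge-nL$. This settles the case $\rho>1/(4L)$. Otherwise write
\[
W=\Id+\rho^2H_2+X,\qquad X=\sum_{j\ge2}\rho^{2j}H_{2j}.
\]
Lemma~\ref{lem:trace} gives $\E\|X\|_1\le Cn(L\rho)^4$.

For $t\ge\Lambda^{-1}-1$ we have $t-\log(1+t)\le4L\min\{t^2,|t|\}$. If $t=x+y$, then $\min\{t^2,|t|\}\le4x^2+2|y|$. Apply this to the eigenvalues $t$ of $W-\Id$, with $x$ and $y$ the diagonal entries of $\rho^2H_2$ and $X$ in an eigenbasis of $W$. Summing,
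\[
\tr(W-\Id)-\log\det W\le16L\big(\rho^4\|H_2\|_2^2+\|X\|_1\big).
\]
Take expectations and use $\E W=\Id$ and Lemma~\ref{lem:HS}.
\end{proof}

\section{Replacement of columns and the proof of Theorem~\ref{thm:var}}\label{sec:var}

For a strongly convex function $\chi$ of quadratic growth on $\R^n$, put $\cG_0(\chi)=\chi(0)$ and, for $m\ge1$,
\[
\cG_m(\chi)=\min_{T\succ0}\{\E\chi(\sqrt m\,TG)-m\log\det T\}-\frac{mn}2\log(2\pi e).
\]
The minimum is attained by coercivity. It is also the minimum over all invertible $T$, with $|\det T|$ in place of $\det T$, because only $TT^\top$ matters. For $a\in\R^n$ let
\[
\chi^a(x)=\tfrac12\big(\chi(x+a)+\chi(x-a)\big).
\]
The next lemma compares one free column with a Gaussian one. Its proof uses mass transport in the manner of \cite{CE02}.

\begin{lem}\label{lem:step}
Let $\chi$ be smooth with $\alpha\Id\preceq\nabla^2\chi\preceq\alpha\Lambda\Id$, and let $L=\log(e\Lambda)$. Then, for every $m\ge1$,
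\[
\log\int_{\R^n}e^{-\cG_{m-1}(\chi^a)}\,\dd a\le-\cG_m(\chi)+\frac{CnL^6}{m}.
\]
\end{lem}

\begin{proof}
Composing $\chi$ with an invertible linear map $S$ adds $-m\log|\det S|$ to both sides. So we may compose with the minimizer $T$ in $\cG_m(\chi)$ and assume that the minimizer is $\Id$. Put $H(x)=\nabla^2\chi(\sqrt m\,x)$. The first order condition and Gaussian integration by parts give $\E H(G)=\Id$. After the change of variables we have $\alpha T^2\preceq H\preceq\alpha\Lambda T^2$. Taking expectations shows $\Lambda^{-1}\Id\preceq\alpha T^2\preceq\Id$, so \eqref{eq:H} holds.

Let $\Theta(a)=\cG_{m-1}(\chi^a)$. The function $\Theta-\frac1{2\Lambda}|\cdot|^2$ is convex, being the partial minimum of a function jointly convex in $(a,T)$, and $\Theta$ has quadratic growth. Let $b\mapsto a(b)$ be the Brenier map from the standard Gaussian measure to the probability measure proportional to $e^{-\Theta}$. It is Lipschitz by Caffarelli's theorem \cite{Caf00}, and its derivative $Da$ is symmetric and positive definite almost everywhere. Let $b$ be a standard Gaussian vector. Integrating the logarithm of the Monge--Amp\`ere equation gives
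\begin{equation}\label{eq:MA}
-\log\int e^{-\Theta}=\E\Theta(a(b))-\E\log\det Da(b)-\frac n2\log(2\pi e).
\end{equation}

Let $\xi$ be a uniform random sign, with $\xi$, $G$ and $b$ independent. Put $y=\xi b+\sqrt{m-1}\,G$, which has the law of $\sqrt m\,G$. Write $\E'$ for the expectation over $\xi$ and $G$ only, and define
\[
v(b)=\E'[\xi\nabla\chi(y)],\qquad W(b)=\E'\nabla^2\chi(y).
\]
Then $v$ is odd, $Dv=W$, and $W=\frac12(\cO_\rho H+\cO_{-\rho}H)$ with $\rho=m^{-1/2}$. For any $a\in\R^n$ and $T'\succ0$, convexity of $\chi$ at the point $y$ and integration by parts in $G$ give
\[
\E'\chi(\xi a+\sqrt{m-1}\,T'G)\ge\E'\chi(y)+\langle v(b),a-b\rangle+(m-1)\langle W(b),T'-\Id\rangle.
\]
For positive definite matrices $X,X'$ we have
\begin{equation}\label{eq:amgm}
\langle X,X'\rangle-\log\det X'\ge n+\log\det X.
\end{equation}
Subtract $(m-1)\log\det T'$ from both sides of the convexity inequality, use \eqref{eq:amgm} and minimize over $T'$. This yields
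\begin{align*}
\Theta(a)\ge{}&\E'\chi(y)+\langle v(b),a-b\rangle\\
&+(m-1)\Big(n-\tr W(b)+\log\det W(b)-\frac n2\log(2\pi e)\Big).
\end{align*}
Now take $a=a(b)$ and average over $b$. Since $\E\langle v(b),b\rangle=\E\tr W(b)=n$, identity \eqref{eq:MA} gives
\begin{align*}
-\log\int e^{-\Theta}\ge{}&\cG_m(\chi)+(m-1)\,\E\log\det W\\
&+\E\big[\langle v(b),a(b)\rangle-\log\det Da(b)\big]-n.
\end{align*}

By the Gaussian covariance identity \cite{BGH01} and $\E v=0$,
\[
\E\langle v,a\rangle=\E\langle\widetilde W,Da\rangle,\qquad\text{where }\widetilde W=\int_0^1\cO_tW\,\dd t.
\]
By \eqref{eq:amgm} and the concavity of $\log\det$,
\[
\E[\langle v,a\rangle-\log\det Da]-n\ge\E\log\det\widetilde W\ge\E\log\det W.
\]
Altogether $-\log\int e^{-\Theta}\ge\cG_m(\chi)+m\,\E\log\det W$. Proposition~\ref{pro:logdet} with $\rho^4=m^{-2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
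For the first inequality, apply Jensen's inequality with the law of $TG_{n,k}$ as trial measure. Note that $TG_{n,k}u$ has the law of $TG$ for every unit vector $u$.

For the second we may assume that $\phi$ is smooth. Indeed, convolution with a narrow Gaussian preserves the hypothesis and changes $\phi$ by a uniformly small amount. Let $\xi$ be uniform on $\{-1,1\}^k$ and put $\Psi(A)=\E\phi(A\xi/\sqrt k)$. For $A$ with columns $a_1,\dots,a_k$, define
\[
\chi_0(x)=k\phi(x/\sqrt k),\qquad\chi_j=\chi_{j-1}^{a_j}\quad(1\le j\le k).
\]
All $\chi_j$ satisfy the hypothesis of Lemma~\ref{lem:step}. Moreover $\cG_k(\chi_0)=k\mathcal F(\phi)$ and $\cG_0(\chi_k)=k\Psi(A)$. Integrating out $a_k,\dots,a_1$ in turn, we obtain
\[
\log\int e^{-k\Psi(A)}\,\dd A\le-k\mathcal F(\phi)+CnL^6\sum_{m=1}^k\frac1m.
\]
Finally, $\int\phi(Au)\,\dd\sigma(u)$ is the average of $\Psi(AO)$ over orthogonal $k\times k$ matrices $O$. By Jensen's inequality and the invariance of Lebesgue measure, the integral in the theorem is at most $\int e^{-k\Psi}$.
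\end{proof}

\section{Duality and the proofs of Theorems~\ref{thm:gauss} and~\ref{thm:haar}}\label{sec:dual}

For an $n\times k$ matrix $A$, put
\[
\Phi(A)=\kappa_n^{-1}w(A^\top K)=\kappa_n^{-1}\int_{\Sp^{k-1}}h_K(Au)\,\dd\sigma(u).
\]
This function is convex and nonnegative, and $\E\Phi(TG_{n,k})=w(TK)$. For $\lambda,\alpha\ge0$, define
\begin{align*}
F(\lambda,\alpha)&=\inf_{T\succ0}\Big\{\lambda w(TK)+\frac\alpha2\Big(\frac{\tr T^2}n-1\Big)-\frac1n\log\det T\Big\},\\
\cZ(\lambda,\alpha)&=(2\pi)^{-nk/2}\int_{\R^{n\times k}}e^{-nk\lambda\Phi(A)-\frac\alpha2\|A\|_2^2}\,\dd A.
\end{align*}
Clearly $F(\lambda,\alpha+\eta)\ge F(\lambda,\alpha)-\eta/2$ for $\eta\ge0$.

We use two monotonicity properties of the mean width. First, $w(T'K)\le w(TK)$ for $T,T'\succ0$ with $T'^2\preceq T^2$, since $TG$ has the law of $T'G$ plus an independent centered vector. Second, $w(SM)\le\|S\|_\op w(M)$ for a convex body $M\subset\R^k$ and a $k\times k$ matrix $S$, since a contraction is an average of orthogonal matrices.

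\begin{lem}\label{lem:KKT}
Let $r>0$.
\begin{enumerate}[\rm(i)]
\item There is $\lambda\in[0,1/r]$ with $I_K(r)=F(\lambda,1)-\lambda r$. The minimizer for $I_K(r)$ satisfies $T\preceq\Id$.
\item There are $\lambda,\alpha\ge0$ with $J_K(r)=F(\lambda,\alpha)-\lambda r$, $\lambda r+\alpha=1$ and $\lambda\le|J_K'(r-)|$. If $\alpha>0$, the minimizer for $J_K(r)$ satisfies $\tr T^2=n$ and $T\preceq\alpha^{-1/2}\Id$.
\end{enumerate}
\end{lem}

\begin{proof}
Both programs have convex constraints and a strictly convex objective with compact sublevel sets on the feasible region. Small multiples of $\Id$ are strictly feasible. So Lagrange multipliers exist, complementary slackness holds, and the minimizer $T$ also attains $F(\lambda,\alpha)$, with $\alpha=1$ in case (i). Differentiating along $t\mapsto tT$ at $t=1$ gives
\[
\lambda w(TK)+\alpha\tr T^2/n=1.
\]
With slackness this yields $\lambda r\le1$ in (i) and $\lambda r+\alpha=1$ in (ii). Also $J_K(r')\ge F(\lambda,\alpha)-\lambda r'$ for all $r'>0$, so $-\lambda$ is a subgradient of $J_K$ at $r$. Finally, lowering an eigenvalue $t>\alpha^{-1/2}$ of $T$ to $\alpha^{-1/2}$ does not increase $w(TK)$ and strictly decreases $\alpha t^2/2-\log t$. So $T$ has no such eigenvalue.
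\end{proof}

\begin{prop}\label{pro:Z}
Under \eqref{eq:A}, uniformly in $0\le\lambda\le1/r$ and $\alpha\ge1/k$,
\[
\frac1{nk}\log\cZ(\lambda,\alpha)\le-F(\lambda,\alpha)+\frac{1-\alpha}2+o(1).
\]
\end{prop}

\begin{proof}
The convex function $f=\lambda n\kappa_n^{-1}h_K$ is Lipschitz with constant $2\sqrt nR/r$. Let $\gamma=kR^2/r^2$ and
\[
f_\gamma(x)=\min_y\{f(y)+\tfrac\gamma2|x-y|^2\}.
\]
Then $f_\gamma$ and $\frac\gamma2|\cdot|^2-f_\gamma$ are convex, and $f-2n/k\le f_\gamma\le f$. Apply Theorem~\ref{thm:var} to $\phi=f_\gamma+\frac\alpha2|\cdot|^2$ with $\Lambda=1+k^2R^2/r^2$. Since $k\int|Au|^2\,\dd\sigma(u)=\|A\|_2^2$ and $\E f(TG)=\lambda nw(TK)$, we get the claim with an error of at most
\[
\frac2k+\frac{C\log^6(e\Lambda)\log(ek)}k\le C\,\frac{\log^7(2R/r)+\log^7(ek)}k=o(1).\qedhere
\]
\end{proof}

The lower bounds come from a change of measure.

\begin{lem}\label{lem:tilt}
Fix $M\ge1$ and $c>0$, and let $n\to\infty$. Let $0\prec T\preceq M\Id$, and let $B$ be an $n\times k$ matrix with $\|B\|_2^2\le nk$. If $\IP[TG_{n,k}+B\in\mathcal A]\ge c$ for a Borel set $\mathcal A$, then
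\[
\frac1{nk}\log\IP[G_{n,k}\in\mathcal A]\ge-D(T)-\frac{\|B\|_2^2}{2nk}-o(1).
\]
\end{lem}

\begin{proof}
Let $A=TG_{n,k}+B$. The logarithm of the density of the law of $A$ with respect to that of $G_{n,k}$, evaluated at $A$, equals
\[
-k\log\det T+\tfrac12\big(\|A\|_2^2-\|G_{n,k}\|_2^2\big).
\]
It has mean $nkD(T)+\|B\|_2^2/2$ and variance $O(nk)$. By Chebyshev's inequality, with probability at least $c/2$ we have $A\in\mathcal A$ while this logarithm exceeds its mean by at most $o(nk)$.
\end{proof}

We also use the Chevet--Gordon inequality \cite[Ch.~6]{AS17}. For $0\prec T\preceq M\Id$ it gives
\begin{equation}\label{eq:chevet}
\E\max_{x\in K}|G_{n,k}^\top Tx|\le\kappa_nw(TK)+MR\sqrt k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $\lambda$ and $T$ from Lemma~\ref{lem:KKT}(i). By Markov's inequality and Proposition~\ref{pro:Z},
\begin{equation}\label{eq:chernoff}
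\IP[\Phi(G_{n,k})\le r]\le e^{nk\lambda r}\cZ(\lambda,1)\le e^{-nk(I_K(r)-o(1))}.
\end{equation}
This is the upper bound in (i). It also gives the one in (ii), since $Y_{n,k}\subset r\B_2^k$ implies $w(Y_{n,k})\le r$.

Fix $\eps\in(0,1)$ and let $T_\eps=T/(1+\eps)$, so that $D(T_\eps)\le I_K(r)+\eps$. Markov's inequality gives $\IP[\Phi(T_\eps G_{n,k})\le r]\ge\eps/2$. If $k=o(nr^2/R^2)$, then \eqref{eq:chevet} and Markov's inequality show that, for large $n$, the inclusion $\kappa_n^{-1}G_{n,k}^\top T_\eps K\subset r\B_2^k$ has probability at least $\eps/3$. Lemma~\ref{lem:tilt} with $B=0$ now gives the lower bounds in (i) and (ii), as $\eps$ is arbitrary.

For (iii), let $\nu$ be the probability measure with density $e^{-nk\lambda\Phi}/\cZ(\lambda,1)$ with respect to the law of $G_{n,k}$. The relative entropies of $TG_{n,k}$ and of $A$ with respect to $\nu$ are
\[
nkD(T)+nk\lambda w(TK)+\log\cZ(\lambda,1)
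\]
and
\[
-\log\IP[\Phi(G_{n,k})\le r]+nk\lambda\,\E\Phi(A)+\log\cZ(\lambda,1).
\]
Both are $o(nk)$, by (i) and the second inequality in \eqref{eq:chernoff}. Since $\Phi$ is convex, $\nu$ satisfies Talagrand's transport inequality with the Gaussian constant \cite[Ch.~9]{BGL14}. Both laws are therefore within Wasserstein distance $o(\sqrt{nk})$ of $\nu$, and so of each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Condition \eqref{eq:A} holds after a translation, by Remark~\ref{rem:range}. If $w(TK)\le\beta w(K)$, then $t=(\det T)^{1/n}\le\beta$ by the choice of position. Since $\tr T^2\ge nt^2$,
\[
D(T)\ge\tfrac12(t^2-1)-\log t\ge\tfrac12(\beta^2-1)-\log\beta,
\]
with equality for $T=\beta\Id$.
\end{proof}

We turn to orthogonal shadows. Write a matrix of full rank as $A=\Pi(A)S(A)$ with $S(A)=(A^\top A)^{1/2}$, so that $A^\top K=S(A)\Pi(A)^\top K$. The matrices $\Pi(G_{n,k})$ and $S(G_{n,k})$ are independent, and the first has the law of $\Pi_{n,k}$. Since $k=o(n)$, there is $\delta=o(1)$ such that $G_{n,k}$ belongs with probability at least $1/2$ to
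\[
\cD=\{A\colon(1-\delta)\sqrt n\,\Id\preceq S(A)\preceq(1+\delta)\sqrt n\,\Id\}.
\]
On $\cD$ we have $\|A\|_2^2=(1+o(1))nk$. Hence, for every Borel set $\mathcal U\subset\mathbb V_{n,k}$,
\begin{equation}\label{eq:transfer}
\IP[\Pi_{n,k}\in\mathcal U]\le e^{o(nk)}(2\pi e)^{-nk/2}\vol\{A\in\cD\colon\Pi(A)\in\mathcal U\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
Take $\lambda,\alpha$ from Lemma~\ref{lem:KKT}(ii) and put $\alpha'=\alpha+1/k$. If $A\in\cD$ and $w(\Pi(A)^\top K)\le r$, then $\Phi(A)\le(1+o(1))r$. The volume of the set of such $A$ is thus at most
\[
(2\pi)^{nk/2}\cZ(\lambda,\alpha')\,e^{nk(\lambda r+\alpha'/2+o(1))}.
\]
By \eqref{eq:transfer} and Proposition~\ref{pro:Z}, the left side of \eqref{eq:haar-upper} is at most $\lambda r-F(\lambda,\alpha')+o(1)\le-J_K(r)+o(1)$.

For the lower bound, start with the minimizer $T$ for $J_K(r)$. In case (a) we have $\alpha\ge\eps_0$. So $\tr T^2=n$ and $T\preceq M\Id$ for any fixed $M\ge\eps_0^{-1/2}$, and we put $B=0$. In case (b), fix $M\ge1$ and lower all eigenvalues of $T$ exceeding $M$ to $M$. This keeps $T$ feasible. It increases $-\frac1n\log\det T$ by at most $M^{-2}$, because $\log(t/M)\le t^2/M^2$. Then put $B=(n-\tr T^2)^{1/2}U$. In both cases $\tr T^2+\|B\|_2^2/k=n$, so
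\[
D(T)+\frac{\|B\|_2^2}{2nk}=-\frac1n\log\det T\le J_K(r)+M^{-2}.
\]

Let $A=TG_{n,k}+B$. For every unit vector $u$, the Gaussian vector $Au$ has covariance at most $M^2\Id$ and $\E|Au|^2=n$. Gaussian concentration and a net on $\Sp^{k-1}$ give $\|A^\top A-n\Id\|_\op=o(n)$ with probability tending to one. Moreover,
\[
A^\top K\subset G_{n,k}^\top TK+o(r\sqrt n)\B_2^k,\qquad\E w(G_{n,k}^\top TK)\le r\sqrt n.
\]
By Markov's inequality, $\Pi(A)^\top K=S(A)^{-1}A^\top K$ has mean width at most $(1+\eps)r$ with probability bounded away from zero. If $k=o(nr^2/R^2)$, then \eqref{eq:chevet} shows the same for the inclusion $\Pi(A)^\top K\subset(1+\eps)r\B_2^k$. Apply Lemma~\ref{lem:tilt} and let $M\to\infty$.
\end{proof}

\section{Symmetrization and the proof of Theorem~\ref{thm:volume}}\label{sec:vol}

The volume radius of a shadow is its mixed volume with a normalized copy of itself. We first show that, among fixed comparison bodies, the ball is the most favorable one. We then show that the freedom to choose the comparison body depending on the shadow costs only $e^{o(nk)}$.

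Fix $\lambda\in[0,1/r]$. For a compactly supported probability measure $\mu$ on $\R^k$ and $\alpha>0$, put
\begin{align*}
\psi_\mu(A)&=\frac{nk\lambda}{\kappa_n}\int h_K(Av)\,\dd\mu(v),\\
\cZ_\alpha(\mu)&=(2\pi)^{-nk/2}\int e^{-\psi_\mu(A)-\frac\alpha2\|A\|_2^2}\,\dd A.
\end{align*}
Thus $\cZ_\alpha(\sigma)=\cZ(\lambda,\alpha)$.

Let $M\subset\R^k$ be a convex body with $\vrad(M)=1$, and let $s(M)$ be the ratio of the surface areas of $M$ and $\B_2^k$. Let $\mu_M$ be the image of the normalized surface area measure of $M$ under $u\mapsto s(M)u$. Then
\begin{equation}\label{eq:mixed}
\psi_{\mu_M}(A)=\frac{nk\lambda}{\kappa_n}\,\frac{V(M,\dots,M,A^\top K)}{\vol\B_2^k},
\end{equation}
where $V$ is the mixed volume. If $M\supset t\B_2^k$, then $s(M)\le1/t$, since $\vol M$ is at least $t/k$ times the surface area of $M$.

The following lemma is a variant of the higher-order Petty projection inequality of \cite{HLPRY23}, see also \cite{Mar25,PPT25}. The method of shadow systems used for it is standard.

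\begin{lem}\label{lem:steiner}
If $\vrad(M)=1$, then $\cZ_\alpha(\mu_M)\le\cZ(\lambda,\alpha)$.
\end{lem}

\begin{proof}
Fix $e\in\Sp^{k-1}$. Let $(M_t)_{|t|\le1}$ be the parallel chord movement along $e$ for which $M_1=M$, the body $M_{-t}$ is the reflection of $M_t$ in $e^\perp$, and $M_0$ is the Steiner symmetral. Write $A=A'+ae^\top$ with $A'e=0$, and fix $A'$.

As $(a,t)$ moves along a segment, both $M_t$ and $A^\top K$ are shadow systems along $e$. Mixed volumes of such systems are convex in the parameter, by Shephard's theorem \cite[Sec.~10.4]{Sch14}. So \eqref{eq:mixed}, taken for $M_t$, is jointly convex in $(a,t)$. It is also invariant under $(a,t)\mapsto(-a,-t)$. By Pr\'ekopa's theorem the integral over $a$ in $\cZ_\alpha(\mu_{M_t})$ is log-concave and even in $t$, and hence largest at $t=0$.

Integrating over $A'$ shows that Steiner symmetrization does not decrease $\cZ_\alpha(\mu_M)$. Take successive symmetrals converging to $\B_2^k$ and use dominated convergence.
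\end{proof}

The next lemma combines Maurey's empirical method with a replace-one argument of the kind used for algorithmic stability \cite{BE02}.

\begin{lem}\label{lem:sample}
Suppose that $\psi_{\delta_v}$ is $b$-Lipschitz for $\|\cdot\|_2$, for all $v$ in the support of $\mu$. For every matrix $A$ and every $N\ge1$ there are points $v_1,\dots,v_N$ in this support such that $\mu'=\frac1N\sum_i\delta_{v_i}$ satisfies
\[
\psi_{\mu'}(A)+\log\cZ_\alpha(\mu')\le\psi_\mu(A)+\log\cZ_\alpha(\mu)+\frac{2b^2}{\alpha N}.
\]
\end{lem}

\begin{proof}
Choose the $v_i$ independently with law $\mu$, and let
\[
\mu_i=\frac1N\sum_{l\le i}\delta_{v_l}+\frac{N-i}N\mu.
\]
Let $\nu_i$ be the probability measure proportional to $\exp(-\psi_{\mu_i}-\frac\alpha2\|\cdot\|_2^2)$. The function $f_i=\psi_{\mu_i}-\psi_{\mu_{i-1}}$ is $(2b/N)$-Lipschitz, and $\nu_{i-1}$ is $\alpha$-strongly log-concave. By the Bakry--\'Emery criterion and Herbst's argument \cite[Ch.~5]{BGL14},
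\[
\log\frac{\cZ_\alpha(\mu_i)}{\cZ_\alpha(\mu_{i-1})}=\log\int e^{-f_i}\,\dd\nu_{i-1}\le-\int f_i\,\dd\nu_{i-1}+\frac{2b^2}{\alpha N^2}.
\]
The integral on the right has mean zero over $v_i$. Sum over $i$ and note that $\E\psi_{\mu'}(A)=\psi_\mu(A)$. The claimed inequality thus holds in expectation, and hence for some choice of the points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We may assume $r\ge r_0$, as otherwise the event is empty. Take $\lambda,\alpha$ from Lemma~\ref{lem:KKT}(ii) and fix $\eta\in(0,1)$. Put $s_0=2r/r_0$. For $|v|\le s_0$, the function $\psi_{\delta_v}$ is Lipschitz with constant $b=4k\sqrt nR/r_0$, and $b\le4n^2$ for large $n$.

Let $\mathcal N$ be an $(s_0/n^2)$-net of $s_0\B_2^k$ with at most $(3n^2)^k$ points. By hypothesis we can choose integers $N$ with $kR^2/r_0^2=o(N)$ and $N\log n=o(n)$. Then $b^2/N=o(nk)$, and the family $\mathcal M$ of empirical measures of $N$ points of $\mathcal N$ has at most $e^{o(nk)}$ members.

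Let $\mathcal S$ be the set of $A\in\cD$ with $\vrad(\Pi(A)^\top K)\le r$, and fix $A\in\mathcal S$. The body $A^\top K$ has volume radius at most $(1+\delta)r\sqrt n$ and contains $(1-\delta)r_0\sqrt n\,\B_2^k$. So $M=A^\top K/\vrad(A^\top K)$ satisfies $s(M)\le s_0$ for large $n$. By \eqref{eq:mixed},
\[
\psi_{\mu_M}(A)=nk\lambda\kappa_n^{-1}\vrad(A^\top K)\le nk(\lambda r+o(1)).
\]
Let $\mu$ arise from $\mu_M$ by moving each point to a nearest point of $\mathcal N$. Then, for every matrix $X$,
\[
|\psi_\mu(X)-\psi_{\mu_M}(X)|\le4\|X\|_2\le\tfrac\eta2\|X\|_2^2+8/\eta.
\]
In particular $\psi_\mu(A)\le nk(\lambda r+o(1))$, and by Lemma~\ref{lem:steiner},
\[
\cZ_{\alpha+2\eta}(\mu)\le e^{8/\eta}\cZ_{\alpha+\eta}(\mu_M)\le e^{8/\eta}\cZ(\lambda,\alpha+\eta).
\]
Lemma~\ref{lem:sample} now provides $\mu'\in\mathcal M$ with
\[
\psi_{\mu'}(A)+\log\cZ_{\alpha+2\eta}(\mu')\le nk(\lambda r+o(1))+\log\cZ(\lambda,\alpha+\eta).
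\]

For $\mu'\in\mathcal M$, let $p_{\mu'}$ be the probability density on $\R^{n\times k}$ proportional to $\exp(-\psi_{\mu'}-\frac{\alpha+2\eta}2\|\cdot\|_2^2)$. We have shown that, uniformly in $A\in\mathcal S$,
\[
\sum_{\mu'\in\mathcal M}p_{\mu'}(A)\ge(2\pi)^{-nk/2}\cZ(\lambda,\alpha+\eta)^{-1}e^{-nk(\lambda r+\alpha/2+\eta+o(1))}.
\]
The left side has integral $|\mathcal M|=e^{o(nk)}$, which bounds $\vol\mathcal S$. With \eqref{eq:transfer} and Proposition~\ref{pro:Z} we obtain
\begin{align*}
\frac1{nk}\log\IP[\vrad(Z_{n,k})\le r]&\le\lambda r-F(\lambda,\alpha+\eta)+\frac\eta2+o(1)\\
&\le-J_K(r)+\eta+o(1).
\end{align*}
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
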